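# Sudden-death temperature of two separate qubits in Bell states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two qubits are prepared in a Bell state, and one of them is coupled to a thermal Heisenberg XY bath with an even number $N$ of spins. We determine the long-time fraction $D_N$ of time during which the pair is separable. For almost all couplings below a stability threshold, $D_N$ approaches $1-\exp[-(T/T_N)^\kappa]$ as $N\to\infty$, uniformly in the temperature $T$, and $T_N$ is found in closed form. An isotropic bath has $\kappa=3$ and $T_N\propto N^{-1/3}$. Any anisotropy $0<\gamma<1$ changes this to $\kappa=4$ and $T_N\propto N^{-3/8}(\ln N)^{1/2}$. For finite $N$, an intra-bath coupling of order $NT$ is sufficient, and generically necessary, to keep the pair highly entangled at all times.

## I. Introduction

An environment can destroy the entanglement of two qubits in finite time, which is called entanglement sudden death (ESD) [1]. A structured environment can also protect it. In particular, strong antiferromagnetic interactions inside a spin bath suppress decoherence [2,3].

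Jing, Lü and Yang [4] studied both effects for a Bell pair with one qubit coupled to an anisotropic XY bath. Their simulations indicated that high temperature causes ESD, while small anisotropy and strong intra-bath coupling favor entanglement. As in Ref. [5], they replaced the bath by one boson mode. This retains only the sector of maximal total spin, whose Gibbs weight is below $10^{-8}$ at $N=40$. All sectors were kept in Refs. [6,7], which solve baths that are isotropic in the XY plane and take $N\to\infty$ at fixed time. Exact entanglement dynamics in other finite baths were computed in Refs. [8,9].

A finite bath always returns the entanglement, so a lasting measure of ESD is the fraction of time for which the pair is separable. Long-time distributions are studied in equilibration theory [10,11], usually under a non-resonance assumption. To our knowledge, this fraction and the size dependence of the ESD temperature have not been determined for an interacting spin bath.

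In this paper both are obtained for the Hamiltonian of Ref. [4] with its full Gibbs state, and the required non-resonance property is proved. Section II gives the model and the estimates. Section III presents the results, first in the thermodynamic limit and then for a finite bath. Section IV concludes.

## II. Model and Method

### A. Hamiltonian

With $a=1+\gamma$ and $b=1-\gamma$, the Hamiltonian is
$$H=\mu(\sigma_A^z+\sigma_B^z)+\frac{g_0}{2\sqrt N}\sum_i(a\sigma_A^x\sigma_i^x+b\sigma_A^y\sigma_i^y)+\frac g{2N}\sum_{i\ne k}(a\sigma_i^x\sigma_k^x+b\sigma_i^y\sigma_k^y).\tag1$$
Throughout, $\mu,g_0,g>0$, $0\le\gamma<1$, and $N$ is even. Define
$$\chi=\frac{g_0^2}{4g\mu},\qquad \Delta_\pm=(1\pm\chi a)(1\pm\chi b),\qquad A_\pm=1\mp\frac{\chi\gamma^2}{2\Delta_\pm}.$$
We set $g=1$ in the derivations. Positive constants $c,K$, and those implicit in $O$, $\lesssim$ and $\asymp$, may depend on $\gamma,g_0,\mu$ only. *Negligible* means $O(N^{-k})$ for every $k$.

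The total bath spin $j=0,\dots,N/2$ is conserved. Up to a constant, qubit $A$ and sector $j$ evolve under
$$H_j=\mu\sigma^z+\lambda X+GQ=\begin{pmatrix}h+\mu&v\\ v^\dagger&h-\mu\end{pmatrix},\tag2$$
where $G=2/N$, $\lambda=g_0/\sqrt N$, $h=GQ$, $v=\lambda V$, and
$$Q=aJ_x^2+bJ_y^2,\qquad V=J_-+\gamma J_+,\qquad X=\sigma^+V+\sigma^-V^\dagger .$$
For $\gamma>0$, $H_j$ splits into two *blocks* of dimension $2j+1$, labelled by the parity $\sigma^z(-1)^{J_z}$. For $\gamma=0$, we take as blocks the eigenspaces of $M=J_z+\sigma^z/2$, of dimension one or two.

Let $m$ be the eigenvalue of $J_z$, and put $n=j-|m|$. The operators $h$ and $v$ change $m$ by at most two. Their matrix elements near $n$ are $O(Gj(n+1))$ and $O(\sqrt{Gj(n+1)})$, respectively. The products $VV^\dagger$ and $V^\dagger V$ equal $a^2J_x^2+b^2J_y^2\mp abJ_z$, and $J^2-J_z^2=j+n(2j-n)$. Hence
$$bGj(n+1)\le h\le4Gj(n+1),\qquad ch-KGj\le vv^\dagger,\ v^\dagger v\le Kh.\tag3$$
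Every eigenvector $(u,d)$ of $H_j$, with energy $E$, satisfies
$$\langle u,(h+\mu-E)u\rangle=\langle d,(h-\mu-E)d\rangle .\tag4$$
Under the stability condition $\chi a<1$ we also have
$$H_j+\mu\ge c\,(|1\rangle\langle1|+h)-KGj.\tag5$$
To see this, choose $\chi a<s<1$ and combine $2|\langle u,vd\rangle|\le2\mu s\|u\|^2+\|vd\|^2/(2\mu s)$ with $v^\dagger v/2\mu\le\chi ah+\chi abGj$.

### B. Calculation method

**(i) The thermal bath.** The multiplicity of sector $j$, divided by that of sector $0$, is
$$r_j=(2j+1)\prod_{i=1}^j\frac{N+2-2i}{N+2+2i}\le(2j+1)e^{-j^2/N}.$$
Uniformly for $j\lesssim\sqrt N\ln^2N$, we have $r_j\sim(2j+1)e^{-2j^2/N}$. Including multiplicities, the Gibbs state is represented by
$$\rho_j=R_je^{-h/T},\qquad R_j=r_j/Z,\qquad Z=\sum_jr_j\operatorname{tr}e^{-h/T},\qquad w_j=\operatorname{tr}\rho_j .$$
Put $\Theta=\min(T,1)$ and $\ell=\lceil\min(N\Theta,\sqrt N)\rceil$.

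**Lemma 1.** For large $N$, $T\ge b/2N$ and $k=0,1,2$,
$$Z\asymp N\Theta\ell,\qquad \operatorname{tr}\rho_jh^k\lesssim\frac{\Theta^k}{\ell}e^{-cj/\ell},\qquad \|\rho_j\|\lesssim\frac1{N\Theta},\qquad \sum_j\operatorname{tr}\rho_jh\asymp\Theta .$$
The constants depend only on $\gamma$.

*Proof.* For $j\ge1$, Eq. (3) gives $\operatorname{tr}e^{-h/T}\le\min\{2j+1,\,2/(e^{bGj/T}-1)\}$. Thus $r_j\operatorname{tr}e^{-h/T}\lesssim N\Theta e^{-cj/\ell}$. Conversely, each sector with $\ell\le j\le2\ell$ has at least $cN\Theta/j$ levels of energy comparable to $\Theta$. This gives $Z$, the case $k=0$, and the lower bound on the mean energy. For $k=1,2$, use $h^ke^{-h/T}\lesssim T^ke^{-h/2T}$ if $T\le1$, and $\|h\|\lesssim j^2/N$ otherwise. Finally, $\|\rho_j\|\le r_je^{-bGj/T}/Z\lesssim\ell/Z$. ∎

**(ii) The evolution operator.** Let $U_{kl}=\langle k|e^{-iH_jt}|l\rangle$, where $k,l\in\{1,0\}$ refer to qubit $A$. The reduced dynamics is determined by two flip probabilities and two coherences:
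$$p=\sum_j\operatorname{tr}U_{01}\rho_jU_{01}^\dagger,\quad q=\sum_j\operatorname{tr}U_{10}\rho_jU_{10}^\dagger,\quad z=\sum_j\operatorname{tr}U_{11}\rho_jU_{00}^\dagger,\quad z'=\sum_j\operatorname{tr}U_{01}\rho_jU_{10}^\dagger .$$
The summands $p_j,q_j,z_j,z_j'$ have modulus at most $w_j$. Their long-time statistics depend on the integer relations among the energies. We treat such relations as a module over a Galois group, following an idea familiar from the study of roots of polynomials [12].

**Lemma 2.** For each $\gamma$ and $N$, and almost every $(g_0,\mu)$, every integer relation $\sum k_\alpha E_\alpha=0$ among the eigenvalues of $\bigoplus_jH_j$ has $k_\alpha$ constant on each block.

*Proof.* Regard $(\mu,\lambda,G)$ as complex variables, and let $\Gamma$ be the monodromy group of all block eigenvalues. Let $\mathcal R$ be the $\Gamma$-invariant space of complex vectors $k$ for which $\sum k_\alpha E_\alpha$ is a linear function of these variables. It suffices to show that $\mathcal R$ consists of the vectors constant on blocks. Any other integer relation then holds only on the zero set of a nonzero analytic function. There are countably many relations, and homogeneity allows us to fix $G$.

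For $\gamma=0$, the eigenvalues of a two-dimensional block are a linear function plus
$$\pm\sqrt{(\mu+GM)^2+\lambda^2[(j+\tfrac12)^2-M^2]}.$$
Different blocks branch on different planes. Each sign can therefore be reversed separately, which proves the claim. From now on let $\gamma>0$ and $j\ge1$.

*Each block polynomial is irreducible.* The operator $Q$ is an irreducible tridiagonal matrix on the even $m$, and also on the odd $m$, so it has simple spectrum on each. At $\lambda=0$ the block polynomial thus has distinct linear factors $E\mp\mu-G\epsilon$. Any factorization into two polynomials divides the joint eigenvectors of $\sigma^z$ and $Q$ into two classes.

Suppose that $X_{kl}\ne0$ for two of these vectors. Fix $G=1$, and take the value of $\mu$ at which their levels cross for $\lambda=0$. The eigenvalue there is exactly double. The leading Taylor term of the determinant is proportional to
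$$(\delta E)^2-(\delta\mu)^2-\lambda^2X_{kl}^2.$$
This form is irreducible, so the two vectors belong to the same class. Each class therefore spans a space invariant under $\sigma^z,Q,X$, and hence under
$$2Q-X^2=(1-\gamma^2)\operatorname{diag}(J_+J_-,J_-J_+).$$
Together with $\sigma^z$, this operator separates the $J_z$ basis vectors of the block, because $m(m\mp1)$ is injective on integers of fixed parity. Since $X$ connects all neighboring basis vectors, one class is empty.

*The group acts on each block as $S_{2j+1}$.* On a block, $X$ has simple spectrum $0,\pm s_1,\dots,\pm s_j$. At $G=0$ the energies are $\pm\sqrt{\mu^2+\lambda^2s_k^2}$ and one unpaired level. Loops in this plane give $j$ disjoint transpositions. Join two levels whenever their transposition is induced by $\Gamma$. By irreducibility, the components of this graph have equal size, which is odd because it divides $2j+1$. Every component must then contain the unpaired level. The graph is connected, so the transpositions generate $S_{2j+1}$.

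*No relation links different blocks.* The vectors of zero sum on a block form an irreducible $\Gamma$-module of dimension $2j$. It is not contained in $\mathcal R$, since the levels are not linear. Modules with different $j$ are inequivalent. So any additional part of $\mathcal R$ contains the graph of an isomorphism between the two modules of one sector.

All automorphisms of $S_{2j+1}$ are inner. By Schur's lemma, the two block spectra would then be related by $E\mapsto\zeta E+f$, with a constant $\zeta$ and a linear function $f$. At $\lambda=G=0$, the levels $\mu,-\mu$ have multiplicities $j+1,j$ in one block and $j,j+1$ in the other. Hence $\zeta=-1$, and $f$ does not depend on $\mu$. Setting $\lambda=0$ now shows that $Q$ has the same mean eigenvalue on even and on odd $m$. This is false, because the two means of $m^2$ are $j(j+2)/3$ and $(j^2-1)/3$. ∎

We henceforth take couplings for which Lemma 2 holds for all even $N$. By the Kronecker–Weyl theorem, the phases $\omega_\alpha=e^{-iE_\alpha t}$ equidistribute on a torus $\mathbb T$. The events considered below are semialgebraic, so their time fractions exist and equal their Haar probabilities.

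By Lemma 2, $\mathbb T$ contains the torus $\mathbb T_0$ on which the phases of each block have product one. Write a random point of $\mathbb T$ as the product of independent Haar points of $\mathbb T$ and $\mathbb T_0$, and condition on the first. The sectors are then **independent**. All estimates below are uniform in this conditioning.

Choose a real orthonormal eigenbasis $(u_\alpha,d_\alpha)$ adapted to the blocks. Then
$$z_j=\sum_{\alpha\beta}c_{\alpha\beta}\,\omega_\alpha\bar\omega_\beta,\qquad c_{\alpha\beta}=\langle u_\alpha,\rho_jd_\beta\rangle\langle d_\beta,u_\alpha\rangle .\tag6$$
The coefficients of $z_j'$ are $\langle u_\alpha,\rho_jd_\beta\rangle\langle u_\beta,d_\alpha\rangle$. Those of $p_j$ are $\langle u_\alpha,\rho_ju_\beta\rangle\langle d_\beta,d_\alpha\rangle$, and those of $q_j$ follow by exchanging $u$ and $d$.

For $j\ge1$, the terms with $\alpha\ne\beta$ in each sum carry distinct nontrivial characters of $\mathbb T_0$. For $p_j,q_j$ this holds because both indices lie in one block. For $z_j,z_j'$ they lie in different blocks, which have dimension at least three if $\gamma>0$ and satisfy $M_\alpha=M_\beta+1$ if $\gamma=0$. So $z_j$ and $z_j'$ have mean zero, and
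$$\bar p_j=\sum_\alpha\langle u_\alpha,\rho_ju_\alpha\rangle\|d_\alpha\|^2,\qquad \overline{|z_j|^2}+\overline{|z_j'|^2},\ \operatorname{Var}p_j,\ \operatorname{Var}q_j\ \le\operatorname{tr}\rho_j^2 .\tag7$$
Here bars denote averages. We used $\sum u_\alpha u_\alpha^\dagger=\sum d_\alpha d_\alpha^\dagger=1$ and $|\langle d_\beta,u_\alpha\rangle|^2+|\langle u_\beta,d_\alpha\rangle|^2\le1$. The sector $j=0$ evolves freely, with $|z_0|=w_0$.

**(iii) The flip probabilities.**

**Lemma 3.** (a) For large $N$ and $T\ge N^{-3/10}$, each of $\bar p,\bar q,1-\bar p,1-\bar q$ is at least $c\Theta$.

(b) If $\chi a<1$, every sector with $\|h\|\le\mu$ satisfies $\bar p_j+\bar q_j\lesssim\operatorname{tr}\rho_jh$.

*Proof.* (a) Let $P$ be $|1\rangle\langle1|$ or $|0\rangle\langle0|$, and let $\varrho$ be the time average of the state that starts from $\bigoplus P\otimes\rho_j$. Take expectations in $\varrho$, and put $f=\langle1-P\rangle$ and $e=\langle h\rangle$. Let $e_0\asymp\Theta$ be the initial mean of $h$. Write $h=(H_j\mp\mu)\pm2\mu(1-P)-\lambda X$. Conservation of the first two energy moments gives
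$$|e-e_0|\lesssim f+\sqrt{fe},\qquad\langle h^2\rangle\lesssim\Theta+f+e .$$

By stationarity, the commutator
$$[H_j,\sigma^+v]=\sigma^+(2\mu v+[h,v])-\lambda^2\sigma^zX^2$$
has mean zero. The operator $[Q,V]$ is a combination of the anticommutators $\{J_z,J_\pm\}$, and $Gj\le1$. So $2\mu v+[h,v]$ is tridiagonal with elements $O(\sqrt{Gj(n+1)})$. The Cauchy–Schwarz inequality then gives $|\langle\lambda^2\sigma^zX^2\rangle|\lesssim\sqrt{fe}$. It also gives $\langle(1-P)\lambda^2X^2\rangle\lesssim\sqrt{f\langle h^2\rangle}$. By Eq. (3) and Lemma 1,
$$e\lesssim\langle\lambda^2X^2\rangle+N^{-1/2}\lesssim\sqrt{f(\Theta+f+e)}+N^{-1/2}.$$
If $f=o(\Theta)$ along a sequence, we obtain both $e\sim e_0$ and $e=o(\Theta)$, a contradiction. Thus $f\gtrsim\Theta$.

Half of the weight of $\varrho$ lies in sectors with $j\lesssim\sqrt N$, of total dimension $O(N)$. Hence $\operatorname{tr}\varrho^2\gtrsim1/N$. On the other hand, $\operatorname{tr}\varrho^2$ equals the overlap of $\varrho$ with the initial state, which is at most $(1-f)\max_j\|\rho_j\|$. So $1-f\gtrsim\Theta$.

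(b) The bound on $q_j$ follows from Eq. (5) and energy conservation. For $p_j$, put $\epsilon=E-\mu$. If $E\ge\mu/2$, Eq. (4) forces $\epsilon\ge0$ and $\|d\|^2\le2\epsilon/\mu$. Consequently every eigenvector has $\|d\|^2\le2\epsilon/\mu+8\epsilon^2/\mu^2$. Insert this in Eq. (7). The first two moments of $\epsilon$ are $\operatorname{tr}\rho_jh$ and $\operatorname{tr}\rho_j(h^2+vv^\dagger)$, and both are $O(\operatorname{tr}\rho_jh)$. ∎

**(iv) The oscillator approximation.** Assume $\chi a<1$ and $N^{-4/5}\le T\le N^{-3/10}$. Put $L=N^{1/1000}$ and $j_0=L^5(NT)^{2/3}=o(\ell)$. Call a sector *regular* if $j_0\le j\le\ell\ln^2N$. Higher sectors have negligible weight. In a regular sector define
$$\nu=\frac{NT}j\gtrsim\frac1{\ln^2N},\qquad n_*=\lceil L^3\nu\rceil,\qquad\tau=Gjn_*\asymp L^3T,\qquad\delta=\frac{L^7\nu^2}j\le L^{-8}.$$
Then $n_*^2/j$, $Gn_*^2/T$, $\tau^2/(Gj)$ and $\tau$ are all $O(\delta)$.

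We apply the Holstein–Primakoff transformation [13] at both poles of each sector. Identify $|m\rangle$ with the number state $|n\rangle$ of an oscillator labelled by $\varsigma=\operatorname{sign}m$, taking $\varsigma=1$ for $m=0$. With $[x,y]=i$, set
$$h^0=Gj(ax^2+by^2),\qquad v_0=\lambda\sqrt j\,(ax-i\varsigma by).$$
The operators $h^+=h^0+v_0v_0^\dagger/2\mu$ and $h^-=h^0-v_0^\dagger v_0/2\mu$ are
$$h^\pm=Gj\,[a(1\pm\chi a)x^2+b(1\pm\chi b)y^2-\varsigma\chi ab].\tag8$$
We exclude the countably many $\chi$ for which $\chi\sqrt{ab/\Delta_\pm}$ is an integer. The levels of each of $h^\pm$, with both poles included, are then separated by at least $cGj$.

Infinite-time averages are sensitive to resonances with highly excited bath states. We control these by estimates of Agmon and Wegner type [14,15].

**Lemma 4.** For almost every $(g_0,\mu)$ with $\chi a<1$, the following hold uniformly in regular sectors for large $N$.

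(a) In operator norm, $e^{-h/T}=e^{-h^0/T}+O(\delta)$. The traces agree with relative error $O(\delta)$, up to a negligible term.

(b) Each eigenvector $\phi^\pm$ of $h^\pm$ with at most $L^2\nu$ quanta gives an eigenvector of $H_j$ of the respective form
$$u=\phi^++O(\delta),\quad d=\frac{v_0^\dagger\phi^+}{2\mu}+O(\delta\sqrt\tau);\qquad d=\phi^-+O(\delta),\quad u=-\frac{v_0\phi^-}{2\mu}+O(\delta\sqrt\tau).$$
We call these the *upper* and *lower ladders*.

(c) For every other vector of the eigenbasis, $\rho_ju$ and $\rho_jd$ are negligible.

*Proof. Step 1: decay.* Consider the windows $|E\mp\mu|\le\tau/\sqrt L$. For the upper window, let the inner space consist of $n\le n_*$ for $u$ and $n\le n_*+1$ for $d$. For the lower window, exchange these two bounds. Deleting the matrix elements across the cut gives $H'=H_{\rm in}\oplus H_{\rm out}$.

Take $S=\sigma^z$ and $W=\operatorname{diag}(\tau,1)$ for the upper window, and $S=1$ and $W=\operatorname{diag}(1,\tau)$ for the lower one. For $f$ supported in $n_*/2\le n\le2n_*$, Eqs. (3) and (5) give
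$$\operatorname{Re}\langle Sf,(H_j-E)f\rangle\ge c\langle f,Wf\rangle .$$
The off-diagonal elements in this zone are $O(\sqrt{W_kW_l})$. Both statements also hold for $H'$.

Let $\psi$ be a unit eigenvector of either operator with energy in the window. For an interval $I$ of values of $n$, put $F(I)=\langle\psi,1_IW\psi\rangle$, and let $I^+$ be $I$ enlarged by two sites at each end. If $I^+$ lies in the zone, pairing the eigenvalue equation with $S1_I\psi$ gives $F(I)\le KF(I^+\setminus I)$. Thus
$$F(I)\le\frac K{K+1}F(I^+).$$
We can iterate this $cn_*\ge cL^2$ times. So $\psi$ is negligible near the cut, and $(H_j-H')\psi$ is negligible.

*Step 2: the inner spectrum.* On the inner space, $h=O(\tau)$ and $v=O(\sqrt\tau)$. Replacing $h$ and $v$ by $h^0$ and $v_0$ costs $O(Gn_*^2)$ and $O(\sqrt\tau\,n_*/j)$. In the upper window, the Schur complement obtained by eliminating $d$ is therefore the compression of $h^+-(E-\mu)$ to $n\le n_*$, up to an error $O(\tau^2+Gn_*^2)=O(Gj\delta)$.

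The eigenvectors of $h^+$ are squeezed number states. One with $k$ quanta satisfies $\langle(n+1)^s\rangle\le K_s(k+1)^s$ for every $s$. For $k=O(L^2\nu)$ its tail beyond $n_*$ is negligible. By the min–max principle, compression changes these levels negligibly.

Additivity of inertia for Schur complements now matches these levels one to one with the levels of $H_{\rm in}-\mu$ in the same range, with error $O(Gj\delta)$. Since the spacing is at least $cGj$, we get $u=\phi^++O(\delta)$. The equation $d=(E+\mu-h)^{-1}v^\dagger u$ on the inner space gives $d$. The lower window is treated by eliminating $u$. This proves (b) for $H_{\rm in}$.

*Step 3: resonances.* By Eq. (5), $H_{\rm out}$ has no level in the lower window. In the upper window, Eq. (4) and $\|h\|\lesssim\ln^4N$ give
$$\|d_{\rm in}\|^2\lesssim\tau/\sqrt L,\qquad\|d_{\rm out}\|^2\gtrsim\tau/\ln^4N .$$
Fix $g_0$ and let $\mu$ vary in a compact interval. Each ordered eigenvalue is piecewise analytic, with $\partial_\mu(E-\mu)=-2\|d\|^2\le0$. A given inner level and a given outer level therefore lie in the window together on a single interval of $\mu$. On that interval their difference has slope at least $1/N$.

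The two levels are thus within $N^{-8}$ on a set of measure at most $2N^{-7}$. For all temperatures together, there are $O(N^4)$ choices of $j$, $n_*$ and the two labels. By the Borel–Cantelli lemma, for almost every $\mu$ no such approach occurs once $N$ is large.

By Step 1, each inner ladder level is negligibly close to a level of $H_j$. The corresponding eigenvector of $H_j$ is an eigenvector of $H'$ up to a negligible residual. The separation $N^{-8}$ forces it to be negligibly close to the inner eigenvector. This proves (b).

*Step 4: the Gibbs operator.* Cut $h$ and $h^0$ at $n_1=\lceil L\nu\rceil$. The argument of Step 1 shows that their eigenvectors of energy below $bGjn_1/4$ are negligible near the cut, both before and after cutting. For higher energies, $e^{-E/2T}\le e^{-cL}$.

In Duhamel's formula, one of the two exponentials has imaginary time at least $1/2T$, and the deleted operator has bounded rank. Cutting therefore changes both Gibbs operators negligibly in trace norm. Their outer parts are negligible. The inner Hamiltonians differ by $O(Gn_1^2)=O(T\delta)$. This proves (a), and shows that $\rho_j$ is supported on $n\le n_1$ up to a negligible error.

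*Step 5: the other eigenvectors.* A unit vector $f$ supported on $n\le n_1$ satisfies $\|(H_j^2-\mu^2)^sf\|\le K_s(LT)^s$ for every $s$. So its overlap with any level farther than $L^{3/2}T$ from both $\pm\mu$ is negligible. Consider one of the remaining levels. If it is within $N^{-9}$ of an inner level, it belongs to a ladder. Otherwise its inner component is negligible by Step 1. This proves (c). ∎

The coherence is governed by the following sum, taken over the states of one pole:
$$\mathcal I(s)=\sum_{k,l}\big|\langle\phi_k^+,e^{-h^0/T}\phi_l^-\rangle\langle\phi_l^-,\phi_k^+\rangle\big|^2,\qquad s=s_j=\frac{4j\sqrt{ab}}{NT}.$$

**Lemma 5.** For bounded $s$, $\mathcal I(s)$ is bounded away from zero. For $\gamma=0$, $\mathcal I(s)=1/(2\sinh s)$. For $\gamma>0$,
$$\mathcal I(s)\sim\frac{\sqrt{\Delta_+\Delta_-}}{2\pi^2\chi\gamma}\ln^2\frac1s\qquad(s\to0).\tag9$$

*Proof.* For $\gamma=0$ the three oscillators share their eigenvectors, and the sum is geometric. For $\gamma>0$, put $e^{2\eta_\pm}=(1\pm\chi b)/(1\pm\chi a)$ and $\eta=\eta_--\eta_+$. Then $\sinh\eta=2\chi\gamma/\sqrt{\Delta_+\Delta_-}$.

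Let $\hat n_\pm$ be the number operators of $h^\pm$, increased by $1/2$. By Parseval's identity, $\mathcal I$ is the average of $|\Phi|^2$ over two angles, where
$$\Phi=\operatorname{tr}\big(e^{-i\theta\hat n_+}e^{-h^0/T}e^{i\theta'\hat n_-}\big).$$
For imaginary angles this is the trace of a product of Mehler kernels. The Gaussian integral gives $\Phi^2(\operatorname{tr}\mathcal M-2)=1$, where $\mathcal M$ is the product of the three classical evolution matrices [16]. The identity extends to real angles by analyticity. Multiplying the matrices gives
$$\tfrac12\operatorname{tr}\mathcal M=f\cosh s+i\sinh s\,(\cosh\eta_+\sin\theta\cos\theta'-\cosh\eta_-\cos\theta\sin\theta'),$$
with $f=\cos\theta\cos\theta'+\cosh\eta\sin\theta\sin\theta'$. This is bounded for bounded $s$, which proves the lower bound.

The only critical points of $f$ on the level $f=1$ are $(0,0)$ and $(\pi,\pi)$. Also $|\Phi|\le\operatorname{tr}e^{-h^0/T}\le1/s$. Outside fixed neighborhoods of these two points, the integral of $|\Phi|^2$ is therefore $O(\ln(1/s))$.

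Near $(0,0)$, put $\xi=\tan(\theta/2)$, $\xi'=\tan(\theta'/2)$ and $\xi_0=\tanh(s/2)$. Direct substitution gives
$$(1+\xi^2)(1+\xi'^2)(1-\xi_0^2)(2-\operatorname{tr}\mathcal M)=4Y_+Y_-+O\big(\xi_0|\xi\xi'|(|\xi|+|\xi'|+\xi_0)\big),$$
where $Y_\pm=\xi e^{\pm\eta_+}-\xi'e^{\pm\eta_-}-i\xi_0$. Since $\eta\neq0$, we have $|Y_+Y_-|\gtrsim\xi_0(|\xi|+|\xi'|+\xi_0)$. On $|\xi|,|\xi'|\le\varepsilon$ the relative error is thus $O(\varepsilon^2)$.

The change of variables to $\operatorname{Re}Y_\pm$ has Jacobian $2\sinh\eta$. This neighborhood therefore contributes
$$\big(1+O(\varepsilon^2)+o(1)\big)\,\frac{[2\ln(1/s)]^2}{2\sinh\eta}$$
to the integral. The point $(\pi,\pi)$ contributes the same amount. Divide by $4\pi^2$ and let $\varepsilon\to0$. ∎

## III. Results and discussions

Start from $(|11\rangle+|00\rangle)/\sqrt2$. The two-qubit state has diagonal $(1-p,q,p,1-q)/2$ and antidiagonal entries of modulus $|z|/2$ and $|z'|/2$. Its concurrence [17] and its fidelity with the freely evolved state are
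$$C=\max\Big\{0,\ |z|-\sqrt{pq},\ |z'|-\sqrt{(1-p)(1-q)}\Big\},\qquad Fd=\frac{2-p-q+2\operatorname{Re}(e^{2i\mu t}z)}4 .\tag{10}$$
The Bell states differ by a unitary on $B$, so both quantities are the same for all four, as is known in general [18,19]. In particular, the two fidelity groups reported in Ref. [4] do not occur for the Hamiltonian (1).

Since $|z'|\le\sqrt{pq}$, the last entry in $C$ can be dropped when $p+q\le1$. We study
$$D_N(T)=\lim_{t_1\to\infty}\frac1{t_1}\big|\{t\in[0,t_1]:C(t)=0\}\big| .$$

### A. Thermodynamic limit ($N\to\infty$)

**Theorem 1.** Fix $g>0$ and $0\le\gamma<1$. For almost every $(g_0,\mu)$, the following hold as $N\to\infty$ through even values.

(a) If $\chi(1+\gamma)<1$, then
$$\sup_{T>0}\Big|D_N(T)-\Big(1-e^{-(T/T_N)^\kappa}\Big)\Big|\longrightarrow0,\tag{11}$$
where
$$\kappa=3,\qquad T_N=\Big(\frac{g\mu^2}{\pi\chi^2}\Big)^{1/3}N^{-1/3}\qquad(\gamma=0),\tag{12}$$
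$$\kappa=4,\qquad T_N=\bigg(\frac{g^2\mu^2(1-\gamma^2)\sqrt{\Delta_+\Delta_-}}{64\pi^{5/2}\gamma\chi^3A_+A_-}\bigg)^{1/4}\frac{\sqrt{\ln N}}{N^{3/8}}\qquad(0<\gamma<1).\tag{13}$$

(b) Under the same condition, let $T/T_N$ stay in a compact subset of $(0,\infty)$, and fix $\zeta\ge0$. The fraction of time with $C>\zeta\sqrt{A_+A_-}\,\chi T/\mu$ is
$$\exp[-(1+\zeta)^2(T/T_N)^\kappa]+o(1).$$

(c) With no restriction on $\chi$, and for each fixed $T>0$, there is $c_T>0$ such that $1-D_N(T)\le e^{-c_T\sqrt N}$ for large $N$.

*Proof.* It suffices to consider sequences of temperatures in each of four ranges.

*High temperatures: $T\ge N^{-3/10}$.* Apart from $z_0=o(\Theta)$, each of $z,z',p-\bar p,q-\bar q$ is a sum of independent centered terms of size $O(N^{-1/2})$. By Eq. (7) and Lemma 1, its variance is $O(1/(N\Theta))$. By Lemma 3(a), $C=0$ unless one of these sums exceeds $c\Theta$ in modulus. Bernstein's inequality gives
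$$1-D_N\le K\exp[-c\min(N\Theta^3,\sqrt N\,\Theta)].$$
This proves (c), and proves (a) in this range.

*Estimates for $N^{-4/5}\le T\le N^{-3/10}$.* Define $\tilde z$ from Eq. (6) by keeping only regular sectors, with $\alpha$ in the upper ladder and $\beta$ in the lower one, and replacing $c_{\alpha\beta}$ by its oscillator value. Up to negligible tails,
$$\Sigma^2:=\overline{|\tilde z|^2}=2\sum_{j\ \rm regular}R_j^2\,\mathcal I(s_j).\tag{14}$$
Moreover, $\tilde z^2$ has mean zero. Indeed, the product of two retained characters from one sector has a nonzero exponent vector that is not constant on blocks. For $\gamma>0$ it has at most four nonzero entries. For $\gamma=0$, a block contains at most one vector of each ladder, and the two ladders enter with opposite signs.

There are $O(L^2\nu)$ ladder vectors. On them, the matrices $\langle u_\alpha,\rho_jd_\beta\rangle/R_j$ and $\langle d_\beta,u_\alpha\rangle$ are contractions, so their Hilbert–Schmidt norms are $O(L\sqrt\nu)$. For the retained pairs, Lemma 4 gives each entry with error $O(\delta)$. For the other ladder pairs, the first matrix has Hilbert–Schmidt norm $O(L\sqrt{\nu\tau})$, and the entries of the second are $O(\sqrt\tau)$.

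The mean squared error in a regular sector is therefore $O(R_j^2\delta^2L^2\nu)=O(L^{16}\nu^5/Z^2)$. For $j<j_0$, we use Eq. (7) and $\operatorname{tr}\rho_j^2\le R_jw_j$. Summing over $j$ gives
$$\overline{|z-\tilde z|^2}\lesssim L^{10}(NT)^{7/3}/Z^2 .\tag{15}$$
Suppose that this is $o(\Sigma^2)$ and that $\max_jw_j=o(\Sigma)$. The Lindeberg central limit theorem then shows that $z/\Sigma$ tends to a circular complex Gaussian. For fixed $r\ge0$,
$$\Pr(|z|>r\Sigma)\to e^{-r^2}.\tag{16}$$

Lemma 4 and Eq. (7) also give, with both poles included,
$$\bar p_j=\frac{R_j}{4\mu^2}\Big[\sum_k\langle\phi_k^+,e^{-h^0/T}\phi_k^+\rangle\|v_0^\dagger\phi_k^+\|^2+\operatorname{tr}(e^{-h^0/T}v_0v_0^\dagger)\Big]+O(R_j\tau\delta L^2\nu).\tag{17}$$
The two terms come from the upper and lower ladders. The formula for $\bar q_j$ has $\phi^-$ in place of $\phi^+$, with $v_0$ and $v_0^\dagger$ exchanged.

Since $\sum R_j\nu\lesssim\ln^2N$ over regular sectors, the errors sum to $o(T)$ and the main terms to $O(L^6T)$. By Lemmas 1 and 3(b), the sectors $j<j_0$ contribute $O(Tj_0/\ell)=o(T)$. In particular, $\bar p+\bar q\lesssim L^6T$.

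*The crossover: $N^{-0.38}\le T\le N^{-3/10}$.* Here $s_j\to0$ uniformly in regular sectors. The thermal means of $Gjax^2$ and $Gjby^2$ are thus both asymptotic to $T/2$. After division by $\operatorname{tr}e^{-h^0/T}$, the second term in the bracket of Eq. (17) is asymptotic to $2\mu\chi T$.

The thermal mean of $h^+$ is asymptotic to $(1+\chi)T$. In each eigenstate of $h^+$, its two quadratic terms have equal means. With the same normalization, the first term in the bracket is therefore asymptotic to
$$\mu\chi(1+\chi)T\Big(\frac a{1+\chi a}+\frac b{1+\chi b}\Big)=2\mu\chi T\Big(1-\frac{\chi\gamma^2}{\Delta_+}\Big).$$
The calculation with $h^-$ is the same. Hence
$$\bar p\sim A_+\chi T/\mu,\qquad\bar q\sim A_-\chi T/\mu .\tag{18}$$
Independence and $0\le p_j\le w_j$ give $\operatorname{Var}p\lesssim N^{-1/2}\bar p=o(\bar p^2)$, and likewise for $q$. So $pq/(\bar p\bar q)\to1$ in probability, and $p+q\le1$ with probability tending to one.

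In regular sectors, $\operatorname{tr}e^{-h/T}\sim2/s_j$. Riemann sums give
$$Z\sim\frac{NT}{\sqrt{ab}}\sqrt{\frac{\pi N}8},\qquad\sum r_j^2\sim\frac{\sqrt\pi}8N^{3/2},\qquad\sum\frac{r_j^2}j\sim\frac N2 .$$
These sums are dominated by $j\asymp\sqrt N$, where $\ln(1/s_j)\sim\ln(T\sqrt N)$. Equation (14) and Lemma 5 now yield
$$\Sigma^2\sim\frac1{\pi NT}\quad(\gamma=0),\qquad\Sigma^2\sim\frac{ab\sqrt{\Delta_+\Delta_-}\,\ln^2(T\sqrt N)}{\pi^{5/2}\chi\gamma N^{3/2}T^2}\quad(\gamma>0).\tag{19}$$

The right side of Eq. (15) is $O(L^{10}N^{-2/3}T^{1/3})=o(T^2)$, and $\max w_j=o(T)$. Pass to a subsequence on which $\Sigma/T$ converges in $[0,\infty]$. If the limit is zero, then $z/T\to0$ in probability and $D_N\to1$. Otherwise Eq. (16) applies. In both cases,
$$D_N=1-\exp(-\bar p\bar q/\Sigma^2)+o(1).$$

For $\gamma=0$, Eqs. (18) and (19) give $\bar p\bar q/\Sigma^2\sim(T/T_N)^3$. For $\gamma>0$ they give
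$$\frac{\bar p\bar q}{\Sigma^2}\sim\Big(\frac T{T_N}\Big)^4\Big(\frac{\ln N}{8\ln(T\sqrt N)}\Big)^2 .$$
The last factor is bounded above and below in this range, and tends to one when $T\asymp T_N$. This proves (a) here. Statement (b) follows from Eqs. (10), (16) and (18).

*Low temperatures: $N^{-4/5}\le T\le N^{-0.38}$.* Now $T/T_N\to0$, so we must show that $D_N\to0$. The sectors $\ell\le j\le2\ell$ and Lemma 5 give $\Sigma^2\gtrsim\ell^3/Z^2$. Therefore
$$\frac{\overline{|z-\tilde z|^2}}{\Sigma^2}\lesssim\frac{L^{10}(NT)^{7/3}}{\ell^3},\qquad\frac{\max w_j}\Sigma\lesssim\frac{NT}{\ell^{3/2}},\qquad\frac{\bar p+\bar q}\Sigma\lesssim\frac{L^6NT^2}{\sqrt\ell}.$$
All three bounds tend to zero. Thus Eq. (16) holds, while $\sqrt{pq}/\Sigma\to0$ in probability. It follows that $D_N\to0$.

*The lowest temperatures: $T\le N^{-4/5}$.* For $T\le b/2N$, Eq. (20) below, which is proved independently, gives $D_N=0$. Otherwise, sectors with $\|h\|>\mu$ have negligible weight, and Lemma 3(b) gives $\bar p+\bar q\lesssim N^{-4/5}$.

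The 36 coefficients $c_{\alpha\beta}$ of sector $j=1$ sum to $w_1\gtrsim1/Z\gtrsim N^{-2/5}$. Condition on all other sectors. Then $z$ belongs to a fixed finite-dimensional space of trigonometric polynomials, and has a coefficient of modulus at least $cN^{-2/5}$.

A nonzero trigonometric polynomial $f$ vanishes only on a null set. By compactness, $\Pr(|f|\le\varepsilon)\to0$ as $\varepsilon\to0$, uniformly over the polynomials in this space whose largest coefficient has modulus one. Hence $|z|>N^{-3/5}>\sqrt{pq}$ with probability tending to one, and $D_N\to0$. ∎

The two exponents have a simple origin. The pair is separable when the fluctuating coherence $|z|$ falls below $\sqrt{pq}$, which is of order $T$. For $\gamma=0$, the two qubit states see bath oscillators with common eigenvectors. For $\gamma>0$ these oscillators are squeezed relative to each other. The coherence is then spread over many more frequencies, and its typical size in Eq. (19) is smaller.

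Theorem 1 gives a quantitative long-time form to the trends seen in Ref. [4]. For $\gamma=0$, $T_N$ is proportional to $g$. For $\gamma>0$ and small $\chi$, it is proportional to $g^{5/4}[(1-\gamma^2)/\gamma]^{1/4}$. Part (c) shows that ESD does not require a hot bath: at any fixed positive temperature, a large bath keeps the pair separable almost all the time.

### B. Finite bath spins

**Theorem 2.** For every even $N$, all couplings and all times,
$$C(t)\ge2Fd(t)-1\ge1-18\exp\Big[-\frac{2(1-\gamma)g}{NT}\Big].\tag{20}$$
Conversely, for almost every $(g_0,\mu)$,
$$\overline{C^2}\le\frac{K_\gamma}N\Big(1+\frac gT\Big),\tag{21}$$
where $K_\gamma$ depends only on $\gamma$.

*Proof.* The first inequality in Eq. (20) follows from Eq. (10) and $\sqrt{pq}\le(p+q)/2$. The singlet sector evolves freely, so $Fd\ge w_0=1/Z$. Put $\varepsilon=e^{-bG/T}$. Equation (3) gives
$$Z\le\sum_{j\ge0}(2j+1)^2\varepsilon^j=\frac{1+6\varepsilon+\varepsilon^2}{(1-\varepsilon)^3}.$$
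Hence $1/Z\ge1-9\varepsilon$, which proves Eq. (20).

For the converse, $C^2\le|z|^2+|z'|^2$. Independence and Eq. (7) give
$$\overline{C^2}\le\sum_j\operatorname{tr}\rho_j^2\le\max_j\|\rho_j\|.$$
Lemma 1 proves Eq. (21) for large $N$ and $T\ge b/2N$. In the remaining cases it follows from $C\le1$ after enlarging $K_\gamma$. ∎

The mechanism behind Eq. (20) is that of Ref. [2]: antiferromagnetic order selects bath states that do not couple to the qubit. Equation (21) shows that the resulting scale cannot be improved. In a large bath, keeping the root-mean-square concurrence above any fixed positive value requires $g\gtrsim NT$.

## IV. Conclusion

We have determined the long-time statistics of a Bell pair with one qubit in a thermal XY spin bath. For almost all couplings:

(i) When $\chi(1+\gamma)<1$, the fraction of time spent in ESD obeys the law (11), with an explicit temperature $T_N$.

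(ii) Anisotropy changes the size exponent of $T_N$ from $1/3$ to $3/8$ and adds a logarithmic factor.

(iii) At fixed temperature, the pair is entangled for a fraction of time that is at most exponentially small in $\sqrt N$.

(iv) Permanent protection requires, and is achieved by, an intra-bath coupling of order $NT$.

Odd $N$ and the Ising point $\gamma=1$ are not covered. The time average is taken before $N\to\infty$, and we have not bounded the time needed to reach it. Equation (11) is asymptotic and is not claimed to be accurate at $N=40$, whereas Theorem 2 holds at every even size.
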